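# Finite temperature survey propagation reaches the optimal dynamical threshold of a Sourlas code of large connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite temperature survey propagation (SP) as a decoder for the biased Sourlas code with 3-spin interactions. Wemmenhove and Kappen found numerically that, below the Nishimori temperature, SP tolerates more channel noise than belief propagation (BP). We prove this for all sufficiently large connectivities $k$, and determine both thresholds as $k\to\infty$. An explicit Parisi parameter, which does not depend on the channel noise, lets SP decode up to the limit of all local decoders, with the optimal bit error exponent. At a fixed fraction of biased bits, BP at any fixed temperature needs a connectivity $2\pi$ times larger. The reason is that SP at inverse temperature $\beta$ and Parisi parameter $m$ freezes, uniformly in time, onto BP at inverse temperature $\beta m$.

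## 1. Introduction

Iterative decoders for sparse codes are the single instance form of the cavity method. Belief propagation corresponds to its replica symmetric version, and survey propagation [1] to one step of replica symmetry breaking (1RSB) [2]. At the Nishimori temperature [3], BP computes the best estimate of a bit that can be formed from its neighbourhood. A receiver that underestimates the noise works at a lower temperature. There the free energy landscape is glassy, and BP loses part of its range.

Migliorini and Saad [4] predicted that a 1RSB decoder would recover some of this loss. Wemmenhove and Kappen [5] tested the idea on a biased Sourlas code with connectivity 4. Plain BP failed near flip probability $0.028$, while SP still decoded at $0.07$ for a suitable Parisi parameter $m$. Hatchett and Kabashima [6] showed that SP with $m=0$ is never worse than BP in a dense limit, and left an analytical treatment of sparse graphs open.

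For dense inference problems, Antenucci *et al* [7] and Saglietti *et al* [8] derived approximate versions of SP with a rigorous state evolution. Their numerical solutions indicate that a well chosen $m$ can restore Bayes-optimal performance. Accounting for glassiness was not found to improve on that performance [9].

Three difficulties remain for the algorithm of [5]:

- To our knowledge the shift of the threshold has not been proved, and its size is unknown.
- The parameter $m$ is found by scanning, separately for each instance.
- Each message is a distribution on a continuum, which makes the algorithm costly and hard to analyse.

In this paper we resolve these points at large connectivity. We find the threshold as a function of the decoding parameters, identify the best $m$, and show that one number per link describes the surveys.

The idea behind the analysis is the frozen 1RSB solution, in which states are single configurations and only the product $\beta m$ matters. It is an exact solution for Gallager codes [10], and has been used for Sourlas codes of diverging interaction order [11]. For soft 3-spin interactions it does not solve the SP equations exactly. We prove that the iteration is nevertheless driven towards it, and stays close to it in every phase of the decoding.

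Sections 2 and 3 define the code and the algorithms. Section 4 proves freezing, and section 5 derives the thresholds. Supporting estimates are in the appendices.

## 2. The model

A message $\xi\in\{-1,1\}^N$ is encoded on a random hypergraph in which each check contains three bits and each bit lies in $k$ checks [12, 5]. For each check $\nu$ the receiver obtains $J_\nu$, the product of its three bits, flipped independently with probability $p<1/2$. The Nishimori inverse temperature is $\beta_p=\frac12\log[(1-p)/p]$.

Each site carries a known bias $\theta_i$. It equals $0$ with probability $1-\epsilon$, and $\pm\theta$ with probability $\epsilon/2$ each. Given the biases, the bits are independent with $P(\xi_i|\theta_i)\propto e^{\beta_p\theta_i\xi_i}$. The receiver uses the Boltzmann weight
$$\exp\Big[\beta\sum_\nu J_\nu\sigma_{\nu_1}\sigma_{\nu_2}\sigma_{\nu_3}+\beta\sum_i\theta_i\sigma_i\Big].$$

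Write $\tau=\tanh\beta_p=1-2p$ and $\tau_\theta=\tanh\theta\beta_p$. A gauge transformation sets every $\xi_i=1$. The $J_\nu$ are then independent with mean $\tau$, and $\theta_i=\pm\theta$ with probabilities $\epsilon(1\pm\tau_\theta)/2$. We work in this gauge.

The thresholds will be expressed through the increasing function
$$g(y)=\sqrt{k\epsilon}\,\tanh y\,\tanh\theta y .\tag{1}$$

## 3. The methods

Consider a site with bias $\theta_0$ and incoming checks $\nu=1,\dots,n$. Here $n=k-1$ for a cavity message and $n=k$ for the final belief. All our estimates hold for both values. Updates are parallel, and $\ell$ counts the sweeps.

### 3.1. Belief propagation

At inverse temperature $y$, put $t=\tanh y$ and $t_\theta=\tanh\theta y$. If $b_\nu,b_\nu'$ are the cavity magnetizations entering check $\nu$, BP returns $\tanh\tilde H$, where
$$\tilde H=\sum_{\nu=0}^nu_\nu,\qquad u_0=y\theta_0,\qquad u_\nu=\tanh^{-1}(tJ_\nu b_\nu b'_\nu)\quad(\nu\ge1).\tag{2}$$
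It is started from zero magnetizations.

### 3.2. Finite temperature survey propagation

A survey is a distribution of a cavity field $h$. Brackets $\langle\cdot\rangle$ denote averages over surveys, and $\pi_\sigma(h)=e^{\beta h\sigma}/(2\cosh\beta h)$. Draw fields $h_\nu,h'_\nu$ independently from the incoming surveys, and set
$$Z_\nu(\sigma)=\sum_{\sigma',\sigma''}e^{\beta J_\nu\sigma\sigma'\sigma''}\pi_{\sigma'}(h_\nu)\pi_{\sigma''}(h'_\nu),\qquad Z(\sigma)=e^{\beta\theta_0\sigma}\prod_\nu Z_\nu(\sigma).$$
The update of [2, 5], with $0<m\le1$, is
$$W(h)\propto\Big\langle\,[Z(+)+Z(-)]^m\,\delta\Big(h-\frac1{2\beta}\log\frac{Z(+)}{Z(-)}\Big)\Big\rangle .\tag{3}$$
The factor $[Z(+)+Z(-)]^m$ is the usual reweighting $e^{-m\beta\Delta F}$.

Every link starts from the same survey $W_0$. This may be any symmetric distribution other than the point mass at zero. The output is the magnetization $\hat\sigma=\langle\tanh\beta h\rangle$ of the belief, and its sign is the decoded bit. For SP we write
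$$y=\beta m .$$

### 3.3. Macroscopic description

We take $N\to\infty$ at fixed $k$ and $\ell$. Neighbourhoods are then trees, and the incoming messages are independent and identically distributed [13]. We write $E$ for the disorder average and $\rho_\ell$ for the bit error rate.

We then let $k$ grow. The quantities $\theta$, $\beta$ and $W_0$ are fixed, while $\epsilon$, $m$ and $p$ may depend on $k$, subject to
$$c_0k^{-1/4}\le y,\ \beta_p\le C_0 .\tag{4}$$
Positive constants $c,C$ may change from line to line. They never depend on $k$ or $\ell$.

Suppose that the inputs of (2) are independent copies of a variable $b$. Put $M^{(j)}=Eb^j$, $M=M^{(1)}$, $q=M^{(2)}$ and $z_\nu=\tanh u_\nu$. For odd $j$ and $\nu\ge1$,
$$Ez_\nu^j=\tau t^j(M^{(j)})^2,\qquad Ez_\nu^2=t^2q^2,\qquad Ez_0^j=\epsilon\tau_\theta t_\theta^j,\qquad Ez_0^2=\epsilon t_\theta^2 .\tag{5}$$
All these odd moments are nonnegative. Expanding $\tanh^{-1}$ therefore gives $Eu_\nu\ge\tau tM^2$ and $Eu_0\ge0$.

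## 4. Freezing of the surveys

### 4.1. Three moments of a survey

To a survey we associate
$$P_\pm=\langle\pi_\pm^m\rangle,\qquad S=\langle(\pi_+\pi_-)^{m/2}\rangle,\qquad \mathcal N=P_++P_-\in[1,2],$$
and the ratios
$$b=\frac{P_+-P_-}{\mathcal N},\qquad s=\frac S{\mathcal N}\le\frac12 .$$
The number $s$ measures softness: it vanishes exactly when the survey is supported on $h=\pm\infty$. The following lemma is deterministic and holds at every connectivity.

**Lemma 1.** *Let $y\le C_0$. The survey (3) has*
$$b=\tanh H,\qquad H=y\theta_0+\sum_{\nu=1}^n\hat u_\nu,\qquad s=\frac{\prod_\nu\gamma_\nu}{2\cosh H}.\tag{6}$$
*Here $\hat u_\nu\in[-y,y]$ and $\gamma_\nu\in[0,1]$ depend only on $J_\nu$ and the two surveys entering $\nu$. With $u_\nu$ as in (2),*
$$|\hat u_\nu-u_\nu|\le C(s_\nu+s'_\nu),\qquad \gamma_\nu\le1-cy^2(1-b_\nu^2)+C(s_\nu+s'_\nu).\tag{7}$$
*Moreover, every survey satisfies $|\langle\tanh\beta h\rangle-b|\le6s$.*

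*Proof.* Put $\hat P_\nu(\sigma)=\langle Z_\nu(\sigma)^m\rangle$ and $\hat S_\nu=\langle[Z_\nu(+)Z_\nu(-)]^{m/2}\rangle$. The new field has $\pi_\sigma=Z(\sigma)/[Z(+)+Z(-)]$, so the reweighting in (3) cancels in all three moments. Up to a common factor,
$$P_\sigma=e^{y\theta_0\sigma}\prod_\nu\hat P_\nu(\sigma),\qquad S=\prod_\nu\hat S_\nu .$$
This is (6), with
$$\hat u_\nu=\frac12\log\frac{\hat P_\nu(+)}{\hat P_\nu(-)},\qquad\gamma_\nu=\frac{\hat S_\nu}{\sqrt{\hat P_\nu(+)\hat P_\nu(-)}} .$$
Since $e^{-\beta}\le Z_\nu\le e^\beta$, we have $|\hat u_\nu|\le y$. The Cauchy–Schwarz inequality gives $\gamma_\nu\le1$.

Now consider one check. Because $m\le1$, the quantity $Z_\nu(\sigma)^m$ is at most the sum of the $m$th powers of its four terms. It is at least the $m$th power of the term in which $\sigma',\sigma''$ are aligned with their fields. That power equals $e^{y}\Pi$ for one value of $\sigma$ and $e^{-y}\Pi$ for the other, where $\Pi=(\pi_{\max}\pi'_{\max})^m$. The other three powers sum to at most
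$$\Delta=e^y\big[\pi_{\min}^m(\pi_+'^m+\pi_-'^m)+(\pi_+^m+\pi_-^m)\pi_{\min}'^m\big].$$
Since $\pi_{\min}^m\le(\pi_+\pi_-)^{m/2}$, we have $\langle\Delta\rangle\le e^y\mathcal N\mathcal N'(s+s')$. Therefore
$$\frac{\hat P_\nu(\sigma)}{\mathcal N\mathcal N'}=\cosh y+\sigma Jbb'\sinh y-\eta_\sigma,\qquad0\le\eta_\sigma\le e^y(s+s').\tag{8}$$
The left side is at least $e^{-y}/4$. Hence $\eta_\sigma$ changes its logarithm by at most $C(s+s')$, which proves the first bound in (7).

Next,
$$[Z_\nu(+)Z_\nu(-)]^m\le(e^y\Pi+\Delta)(e^{-y}\Pi+\Delta)\le(\Pi+\Delta\cosh y)^2 .$$
Thus $\hat S_\nu/(\mathcal N\mathcal N')\le1+C(s+s')$. Combining this with (8) gives
$$\gamma_\nu\le e^{C(s+s')}\big[1+(1-b^2b'^2)\sinh^2y\big]^{-1/2},$$
and the second bound follows.

Finally, $0\le\pi_\sigma^m-\pi_\sigma\le\pi_{\min}^m$ implies $0\le P_\sigma-\langle\pi_\sigma\rangle\le S$. So $\langle\tanh\beta h\rangle$ is within $S$ of $P_+-P_-$. The latter is within $\mathcal N-1\le2S$ of $b$, and $3S\le6s$. ∎

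### 4.2. Freezing at all times

**Theorem 1.** *Assume (4). For all sufficiently large $k$ and all $\ell\ge1$,*
$$E\,s_\ell\le e^{-ck^{1/4}} .$$
*Consequently $E|\hat\sigma_\ell-b_\ell|$ and $E|H_{\ell+1}-\tilde H_{\ell+1}|$ are at most $e^{-ck^{1/4}}$. Here $\tilde H_{\ell+1}$ is the BP field (2) at inverse temperature $y=\beta m$, computed from the incoming values $b_\ell$.*

*Proof.* Write $\delta_\ell=Es_\ell$.

In the first sweep, $Z_\nu(\sigma)^m=Ae^{yv\sigma}$. The variable $v$ has a fixed symmetric law and is not identically zero. The factor $A\in[e^{-y},e^y]$ is even in $v$. Thus $\hat u_\nu=0$ and
$$1/\gamma_\nu=\langle A\cosh yv\rangle/\langle A\rangle\ge1+cy^2 .$$
So $b_1=\tanh y\theta_0$, exactly as for BP, and $\delta_1\le e^{-cky^2}\le e^{-c\sqrt k}$.

Suppose that $\delta_\ell\le e^{-c_1k^{1/4}}$. There are two cases.

*Case $|M_\ell|<1/2$.* The field $H_\ell$ is a sum of independent bounded variables, with variance at most $Cky^2$. Parts (ii) and (iii) of Lemma 3 in appendix A give $1-q_\ell\ge c/(\sqrt k\,y)$. By (6), (7) and independence,
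$$\delta_{\ell+1}\le(E\gamma)^n\le\exp\big[-cky^2(1-q_\ell)+Ck\delta_\ell\big]\le e^{-ck^{1/4}} .$$

*Case $|M_\ell|\ge1/2$.* By (5) and (7),
$$EH_{\ell+1}\ge n(\tau tM_\ell^2-C\delta_\ell)\ge ck\tau y\ge c\sqrt k .$$
The summands of $H_{\ell+1}$ are bounded by $Cy$. Hoeffding's inequality gives
$$P\big(H_{\ell+1}\le c\sqrt k\,\big)\le e^{-ck\tau^2}\le e^{-c\sqrt k}.\tag{9}$$
Since $s\le\min(1,e^{-H})$, it follows that $\delta_{\ell+1}\le e^{-c\sqrt k}$.

In both cases the constants in the conclusion do not depend on $c_1$ once $k$ is large. The induction therefore closes for small $c_1$. The remaining claims follow from Lemma 1. ∎

The bound (9) holds in the same way whenever $|M_\ell|$ exceeds any fixed positive constant.

## 5. Decoding thresholds

### 5.1. Results

We say that a decoder **retrieves** the message if, for some $\ell_k=O(\log\log k)$,
$$\sup_{\ell\ge\ell_k}\rho_\ell\le(\cosh\beta_p)^{-(1-o(1))k}.$$
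We say that it **fails** if its overlap with the message vanishes at all times, that is, $\sup_\ell|E\hat\sigma_\ell|\to0$.

We first record the limits to which decoders are subject. A decoder is *local* if its estimate of a bit uses only a neighbourhood whose radius does not depend on $N$. This includes any fixed number of sweeps of damped or time averaged BP, and of SP with any number of steps of replica symmetry breaking.

**Proposition 1.** *(i) For every $k$, if $g(\beta_p)\le1/2$, then every local decoder has*
$$\rho\ge\frac12-\frac1{2\tau\sqrt{2k}},$$
*even if it knows $p$.*

*(ii) If $\beta_p\le C_0$, then every decoder has $\rho\ge ck^{-1}(\cosh\beta_p)^{-k}$.*

These bounds are of a standard kind. Part (i) rests on the local optimality of BP [13] and on subadditivity of information on trees [14]. Part (ii) shows that the exponent in our definition of retrieval is optimal.

For $\zeta>0$ define
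$$f_0(\zeta)=0,\qquad f_{\ell+1}(\zeta)=\zeta+f_\ell(\zeta)^2,\qquad G(\zeta)=\lim_{\ell\to\infty}2^{-\ell}\log f_\ell(\zeta).$$
This is the Douady–Hubbard escape rate of the quadratic map [15]. It vanishes for $\zeta\le1/4$, and then increases continuously and strictly to infinity. Let $\Lambda(a)$ be the unique solution of
$$2G(a\Lambda)=G(a^2),\qquad a\Lambda\ge\tfrac14 .\tag{10}$$
Appendix C proves these properties of $G$, and shows that
$$\Lambda(a)=\frac1{4a}\quad\text{for }a\le\tfrac12,\qquad\tfrac12<\Lambda(a)<a\quad\text{for }a>\tfrac12 .\tag{11}$$
Thus $\Lambda$ has the unique minimum $\Lambda(1/2)=1/2$.

The next two theorems apply both to SP with $\beta m=y$ and to BP at inverse temperature $y$.

**Theorem 2.** *Let $k\to\infty$ with $y$ and $\beta_p$ bounded and $\epsilon=\epsilon_k$ arbitrary. Suppose that*
$$g(y)\to a\in(0,\infty),\qquad g(\beta_p)\to a_p\in(0,\infty].$$
*The decoder retrieves the message if $a_p>\Lambda(a)$, and fails if $a_p<\Lambda(a)$.*

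**Theorem 3.** *Let $k\to\infty$ with $\epsilon$ and $y$ fixed, and suppose that $g(\beta_p)\to a_p\in(0,\infty)$. The decoder retrieves the message if $a_p^2>\pi/2$. If $a_p^2<\pi/2$ it fails, and $\rho_\ell\to1/2$ uniformly in $\ell\ge2$.*

Since $g(y)\le\theta\sqrt k\,y^2$, the hypotheses of both theorems imply (4). Theorem 2 and Proposition 1 give our main conclusion.

**Corollary.** *Suppose that $g(\beta)\ge1/2$, and define $m_*\in(0,1]$ by*
$$\sqrt{k\epsilon}\,\tanh(\beta m_*)\tanh(\theta\beta m_*)=\tfrac12 .\tag{12}$$
*Let $\beta_p$ be bounded and $g(\beta_p)\to a_p>0$. If $a_p>1/2$, SP with $m=m_*$ retrieves the message. If $a_p<1/2$, every local decoder has $\rho\to1/2$.*

Equation (12) does not involve the channel noise. The condition $g(\beta)\ge1/2$ costs nothing below the Nishimori temperature, since $g(\beta)\ge g(\beta_p)$ there.

*Fixed bias.* If $\epsilon$ is fixed, then $g(\beta_p)^2\sim k\epsilon\theta^2(1-2p)^4$ near the threshold. For every fixed $\beta$, the two thresholds are asymptotically
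$$k\epsilon\theta^2(1-2p)^4=\begin{cases}1/4&\text{for SP with }m=m_*,\\[2pt] \pi/2&\text{for BP.}\end{cases}$$
At equal noise, SP thus decodes a code whose rate is $2\pi$ times higher.

*Weak bias.* If $k\epsilon\to\kappa$, the thresholds are at flip probabilities strictly below $1/2$. BP has $a=\lim g(\beta)$, so by (11) it is strictly worse than SP whenever this limit exceeds $1/2$.

For example, take the values $\kappa=0.8$, $\theta=1.5$ and $\beta=5$ of [5]. Six terms of the recursion for $f_\ell$ give $G(0.8)\approx0.138\approx2G(0.6)$. The limiting thresholds are then $p\approx0.098$ for BP and $p\approx0.166$ for SP, with $m_*\approx0.16$. These are values of the large $k$ formulas, not predictions for $k=4$.

### 5.2. Evolution of the moments

From now on $b_\ell$ is either the BP magnetization or the ratio $b$ of an SP survey. For BP the error terms of section 4 are absent. Define
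$$\bar M=\sup_{j\text{ odd}}\frac{|M^{(j)}|}j,\qquad X=kt^2q^2,\qquad Y=k\tau tM^2,\qquad\bar Y=k\tau t\bar M^2,$$
$$B_1=\epsilon\tau_\theta t_\theta,\qquad B_2=\epsilon t_\theta^2 .$$

**Lemma 2.** *Assume (4). The following bounds hold up to additive errors $e^{-ck^{1/4}}$, with $X,Y,\bar Y$ evaluated at sweep $\ell$:*
$$\bar M_{\ell+1}\le\frac{C(B_1+\bar Y)}{\sqrt{1+X}},\tag{13}$$
$$M_{\ell+1}\ge c\min\Big\{1,\frac Y{\sqrt{1+X}}\Big\},\tag{14}$$
$$c\min\{1,B_2+X\}\le q_{\ell+1}\le C\min\{1,B_2+X+Y^2\},\tag{15}$$
$$1-q_{\ell+1}\le\frac C{\sqrt{1+X}}.\tag{16}$$
*If $D=B_1+B_2+X+Y\le1$, then for each fixed $j\ge1$,*
$$\Big|M^{(j)}_{\ell+1}-\sum_{\nu=0}^nEz_\nu^j\Big|\le C_jD^{3/2}.\tag{17}$$

The proof is in appendix B. Whenever we use (13)–(16), the right sides are bounded below by a power of $1/k$. The additive errors are then absorbed into the constants.

### 5.3. Proof of Theorem 2

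Put $\lambda=kt^2$ and $\lambda_p=k\tau^2$. Both are at least $c\sqrt k$. Introduce
$$x=\lambda q,\qquad w^{(j)}=k\tau tM^{(j)},\qquad w=w^{(1)},\qquad\bar w=k\tau t\bar M,$$
and the signal to noise ratios
$$\Gamma=\frac{w^2}x=\frac{\lambda_pM^2}q,\qquad\bar\Gamma=\frac{\bar w^2}x .$$
These satisfy
$$X=x^2/\lambda,\qquad Y^2=\Gamma^2X/\lambda_p,\qquad\bar Y^2=\bar\Gamma^2X/\lambda_p .\tag{18}$$

**Step 1: the first sweeps.** Let $a_p<\infty$, so that $\tau/t$ is bounded above and below. While $x_\ell$ and $w_\ell$ are bounded, $D=O(1/\lambda)$. Equations (5) and (17) then give, for each fixed odd $j$,
$$\begin{aligned}x_{\ell+1}&=a^2+x_\ell^2+o(1),\\ w_{\ell+1}&=aa_p+w_\ell^2+o(1),\\ |w^{(j)}_{\ell+1}|&\le aa_p+(w^{(j)}_\ell)^2+o(1).\end{aligned}\tag{19}$$
The errors depend on the bounds for $x_\ell$ and $w_\ell$, but not on $\ell$. Large $j$ are controlled by
$$|w^{(j)}|/j\le Cx/j\qquad(j\ge3),\tag{20}$$
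which follows from $|M^{(j)}|\le q$. Thus, for each fixed $\ell$,
$$x_\ell\to f_\ell(a^2),\qquad w_\ell\to f_\ell(aa_p),\qquad\limsup\bar w_\ell\le f_\ell(aa_p).$$

**Step 2: growth of the overlap.** Let $a_p>\Lambda(a)$. If $a_p<\infty$, then $2G(aa_p)>G(a^2)$, so $f_\ell(aa_p)^2/f_\ell(a^2)\to\infty$. If $a_p=\infty$, then $\Gamma_1=g(\beta_p)^2\to\infty$. In either case $\Gamma_\ell$ exceeds any prescribed constant at some fixed sweep, once $k$ is large. Also $\tau\ge ct$.

By (15), $q_\ell\ge cB_2$ for all $\ell\ge1$. Since $\lambda B_2\to a^2$, this implies
$$X\ge cB_2\ge c/\lambda_p .\tag{21}$$
If $Y\ge\sqrt{1+X}$, then (14) gives $M_{\ell+1}\ge c$. Otherwise (14), (15) and (21) give
$$M_{\ell+1}^2\ge\frac{cY^2}{1+X},\qquad q_{\ell+1}\le C\min\{1,X+Y^2\}\le\frac{C(X+Y^2)}{1+X}.$$
Dividing and using (18), we obtain
$$\frac1{\Gamma_{\ell+1}}\le C\Big(\frac1{\Gamma_\ell^2}+\frac1{\lambda_p}\Big).$$
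Once $\Gamma$ is large it therefore grows doubly exponentially. Within $O(\log\log k)$ sweeps, either $M\ge c$ or $\Gamma\ge c\lambda_p$.

In the second case, (18) and (21) give $Y^2\ge c\lambda_pX\ge c(1+X)$. So (14) gives $M\ge c$ one sweep later.

**Step 3: the error rate.** Once $M_\ell\ge c$, the bound (9) shows inductively that $M\ge1-e^{-c\sqrt k}$ at all later sweeps. By (7) and Theorem 1, from then on $E|\hat u_\nu-yJ_\nu|\le e^{-ck^{1/4}}$.

Put $\alpha=\beta_p/y$. We have $Ee^{-\beta_pJ}=1/\cosh\beta_p$ and $Ee^{-\beta_p\theta_0}\le1$. The field of the belief therefore satisfies
$$Ee^{-\alpha H}\le(1+o(1))(\cosh\beta_p)^{-k}.$$
For SP, a decoding error requires $\hat\sigma\le0$. Then $P_-\ge\langle\pi_-\rangle\ge\frac12\ge\frac12P_+$, so $H\le\frac12\log2$. For BP it requires $H\le0$. Markov's inequality gives
$$\rho\le(1+o(1))\,2^{\alpha/2}(\cosh\beta_p)^{-k}.$$
Finally, $\alpha/(k\log\cosh\beta_p)\le C/(ky\beta_p)\to0$. This proves retrieval. This step used only (4).

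**Step 4: failure.** Let $a_p<\Lambda(a)$. By (15), $q_{\ell+1}\ge cX/(1+X)$. Together with (13), (18) and $k\tau tB_1\to aa_p$, this gives
$$x_{\ell+1}\ge c\min\{\lambda,x_\ell^2\},\qquad\bar\Gamma_{\ell+1}\le C\big(x_\ell^{-2}+\bar\Gamma_\ell^2\big).$$
Hence, for a large constant $L$ and all large $k$, the region
$$x\ge L,\qquad\bar\Gamma\le1/L\tag{22}$$
cannot be left. Inside it $M^2\le1/(L\lambda_p)\to0$.

If $a>1/2$, then $f_\ell(a^2)\to\infty$ and $2G(aa_p)<G(a^2)$. By step 1, the region (22) is entered at a fixed sweep. Before that, $M=O(1/\lambda)$.

If $a\le1/2$, then $aa_p<1/4$. While $x_\ell\le L$, the recursion (19) keeps $|w^{(j)}_{\ell+1}|\le1/2$ for any fixed finite set of odd $j$, and keeps $x_{\ell+1}\le a^2+L^2+1$. With (20), this gives $\bar w\le1/2$ up to and including the first sweep at which $x>L$. If there is such a sweep, (22) holds there. If there is none, $M=O(1/\lambda)$ at all times.

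The same estimates apply to the beliefs, and Theorem 1 transfers them from $b$ to $\hat\sigma$. ∎

### 5.4. Proof of Theorem 3

Now $\tau$ is of order $k^{-1/4}$. By (15), $q_\ell\ge c$ for all $\ell\ge1$. So the variance $V$ of $\tilde H_{\ell+1}$ is of order $k$, and (16) gives $q_\ell=1-O(k^{-1/2})$ for $\ell\ge2$.

For odd $j$, the function $\tanh^j$ is monotone and bounded, and $\int|\tanh^j-\mathrm{sgn}|\le Cj$. The Berry–Esseen theorem therefore gives
$$M^{(j)}_{\ell+1}=2\Phi\big(E\tilde H_{\ell+1}/\sqrt V\big)-1+O(jk^{-1/2}),\tag{23}$$
where $\Phi$ is the standard normal distribution function. Put $\chi_\ell=\sqrt{2\lambda_p/\pi}\,M_\ell$.

In the second sweep, each check sends $0$ or $\pm u_*$, where $u_*=\tanh^{-1}(tt_\theta^2)$. Its mean is $u_*\epsilon^2\tau\tau_\theta^2$ and its variance is $(1+o(1))u_*^2\epsilon^2$. Hence $E\tilde H_2/\sqrt V=(1+o(1))\sqrt{\lambda_p}\,\epsilon\tau_\theta^2$, and (23) gives
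$$\chi_2\to\frac2\pi a_p^2 .$$

For $\ell\ge2$, equation (23) shows that $M^{(j)}_\ell=M_\ell+O(jk^{-1/2})$. By (5),
$$Eu_\nu=\tau y\big[M_\ell^2+O(k^{-1/2}|M_\ell|+k^{-1})\big],\qquad\mathrm{Var}\,u_\nu=y^2\big[1+O(k^{-1/2})\big].$$
While $\chi_\ell$ is bounded, we thus have $E\tilde H_{\ell+1}/\sqrt V=\sqrt{\lambda_p}M_\ell^2+O(k^{-1/2})$. Therefore
$$\chi_{\ell+1}=\chi_\ell^2+O(k^{-1/4}).$$

If $a_p^2<\pi/2$, then $|\chi_\ell|<1$ for all $\ell\ge2$. The overlap is $O(k^{-1/4})$ at all times. Since $q_\ell\to1$, we also get $\rho_\ell\to1/2$.

If $a_p^2>\pi/2$, then $\chi_\ell$ exceeds any prescribed constant at a fixed sweep. From then on, (14) gives $\chi_{\ell+1}\ge c\min\{\sqrt{\lambda_p},\chi_\ell^2\}$. So $M\ge c$ after $O(\log\log k)$ sweeps, and step 3 above completes the proof. ∎

### 5.5. Proof of Proposition 1

(i) The posterior magnetization given a tree neighbourhood is computed by BP at $y=\beta_p$. It satisfies the Nishimori identity $M=q$, and so $|M^{(j)}|\le q$ for all odd $j$.

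We use the identity (B.2) of appendix B, which is exact for every $k$. Its weights $(1-r^2)r^{2i}$ sum to at most one. With (5), this gives
$$q_{\ell+1}\le\epsilon\tau_\theta^2+k\tau^2q_\ell^2 .$$
If $g(\beta_p)\le1/2$, induction gives $k\tau^2q_\ell\le1/2$. The optimal error rate is $(1-E|b|)/2\ge(1-\sqrt q)/2$.

(ii) Reveal all the other bits to the decoder. The remaining bit is then observed through $k$ independent binary symmetric channels, and both of its values have prior probability at least $c$. There are at least $2^k/(k+1)$ outcomes with $\lfloor k/2\rfloor$ minus signs. Each has probability at least $c[p(1-p)]^{k/2}$ under either value of the bit. Since $2\sqrt{p(1-p)}=1/\cosh\beta_p$, the bound follows. ∎

## 6. Discussion

We have shown that, at large connectivity, SP removes the whole loss in threshold caused by decoding below the Nishimori temperature. The Parisi parameter acts as a second temperature. The surveys freeze, and their weights follow BP at inverse temperature $\beta m$. A single number per link therefore gives the same limiting threshold as the full surveys.

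The threshold curve also offers an explanation for the dependence on $m$ seen in [5]. If $m$ is too small, the overlap never leaves its low fixed point. If it is too large, the noise in the messages can grow faster than the signal, and the decoder falls into a spin glass state. By (11), for $a_p>1/2$ every $a$ with $1/(4a_p)<a\le a_p$ succeeds. At $m=\beta_p/\beta$, SP follows BP on the Nishimori line, which accounts in this regime for the recovery of Bayes-optimal performance observed in [7, 8].

Quadratic recursions for the overlap are familiar from order three tensor estimation with side information [16]. Here the mismatch produces two of them, and the threshold (10) compares their escape rates.

The results have limits. They require large $k$, and do not establish the numerical findings of [5] at $k=4$. They concern exact surveys, parallel undamped updates and an unbiased start, with $N\to\infty$ taken first. SP matches the threshold of BP at the Nishimori temperature and, being local, cannot exceed it. Lemma 1 holds at every connectivity, and may be a starting point for treating small $k$.

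## Appendix A. Sums of bounded variables

We use the Berry–Esseen theorem [17] in the following form. If $H$ is a sum of independent variables bounded by $B$, and has variance $V$, then its distribution function is uniformly within $CB/\sqrt V$ of the normal one with the same mean and variance.

**Lemma 3.** *Let $H$ be such a sum, and put $\omega=\sqrt{1+V}$. The following hold with constants depending only on $B$, and in (ii) also on $A$.*

*(i) $E\,\mathrm{sech}^2H\le C/\omega$.*

*(ii) If $|EH|\le A\omega$, then $E\,\mathrm{sech}^2H\ge c/\omega$.*

*(iii) If $\pm EH\ge5\omega$, then $\pm E\tanh H\ge1/2$.*

*(iv) $E\tanh^2H\ge c\min\{1,V\}$.*

*Proof.* (i) By Berry–Esseen, each unit interval has probability at most $C/\omega$. Sum over the intervals.

(ii) For $1\le L\le\sqrt V$, Berry–Esseen gives $P(|H|\le L)\ge(cL-C)/\sqrt V$. Fix $L$ so that the numerator is positive. If instead $\sqrt V<L$, Chebyshev's inequality confines $H$ to a bounded interval with probability at least $3/4$.

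(iii) Chebyshev's inequality gives $P(\pm H<1)\le1/16$, and $\frac{15}{16}\tanh1-\frac1{16}>\frac12$.

(iv) Put $e_2=EH^2$. Independence and boundedness give $EH^4\le C(e_2^2+e_2)$. By the Cauchy–Schwarz inequality,
$$E\tanh^2H\ge E\frac{H^2}{1+H^2}\ge\frac{e_2^2}{e_2+EH^4}\ge\frac{c\,e_2}{1+e_2}.\qquad∎$$

## Appendix B. Proof of Lemma 2

By Theorem 1, we may replace $b_{\ell+1}$ by $\tanh\tilde H$. This changes the $j$th moment by at most $je^{-ck^{1/4}}$.

By (4), all $|z_\nu|$ are at most a constant $\bar z<1$. The noise in $J_\nu$ gives $\mathrm{Var}\,u_\nu\ge(1-\tau^2)Eu_\nu^2$, and similarly for $u_0$. Hence
$$c(B_2+X)\le\mathrm{Var}\,\tilde H\le C(B_2+X).$$

**Second moment.** The lower bound in (15) follows from Lemma 3(iv), and (16) from Lemma 3(i). Since $|M^{(j)}|\le q$ for $j\ge3$, equation (5) gives
$$0\le E\tilde H\le C(B_1+Y+X).$$
The upper bound in (15) now follows from $q_{\ell+1}\le\min\{1,E\tilde H^2\}$ and $B_1^2\le B_2$.

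**Odd moments.** We use Lindeberg's replacement method. Let $\varsigma_\nu$ be independent uniform signs, and put
$$R_\nu=\sum_{\mu<\nu}u_\mu+\sum_{\mu>\nu}\varsigma_\mu u_\mu,\qquad r_\nu=\tanh R_\nu .$$
Then $R_\nu$ is independent of $u_\nu$. Also $1+\mathrm{Var}\,R_\nu$ is comparable to $1+X$, and $0\le ER_\nu\le E\tilde H$.

Write $T_r(z)=(r+z)/(1+rz)$ and $\psi_j(r,z)=\frac12[T_r(z)^j-T_r(-z)^j]$. The fully symmetrized sum has vanishing odd moments. Removing the signs one at a time gives, for odd $j$,
$$E\tanh^j\tilde H=\sum_{\nu=0}^nE\,\psi_j(r_\nu,z_\nu).\tag{B.1}$$
For $j=1$ we have $\psi_1=(1-r^2)z/(1-r^2z^2)$, so
$$E\tanh\tilde H=\sum_{\nu=0}^n\sum_{i\ge0}E\big[(1-r_\nu^2)r_\nu^{2i}\big]\,Ez_\nu^{2i+1}.\tag{B.2}$$
By (5), every term of (B.2) is nonnegative.

To prove (14), suppose first that $E\tilde H\ge5(1+\mathrm{Var}\,\tilde H)^{1/2}$. Then Lemma 3(iii) applies. Otherwise Lemma 3(ii) gives $E(1-r_\nu^2)\ge c/\sqrt{1+X}$, and we keep only the terms $i=0$ of (B.2).

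To prove (13), fix $r_0\in(\bar z,1)$. The map $T_r$ preserves the complex unit disc. On the circle $|z|=r_0$, therefore,
$$|\psi_j|\le j|\psi_1|\le Cj(1-r^2).$$
By Cauchy's estimate, the coefficient of $z^i$ in $\psi_j$ is at most $Cj(1-r^2)r_0^{-i}$ in absolute value, and only odd $i$ occur. For $\nu\ge1$, equation (5) gives $Ez_\nu^i\le\tau t^ii^2\bar M^2$. For the bias, $Ez_0^i=B_1t_\theta^{i-1}$. Summing over $i$ and $\nu$ in (B.1),
$$|E\tanh^j\tilde H|\le Cj(B_1+\bar Y)\max_\nu E(1-r_\nu^2).$$
Lemma 3(i) now gives (13).

**Small fields.** The function $\phi_j(r,z)=T_r(z)^j-r^j-z^j$ is smooth for $|r|\le1$ and $|z|\le\bar z$. It vanishes when $r=0$ and when $z=0$. Hence
$$\phi_j(r,z)=z\,\varphi_j(r)+O(|r|z^2),\qquad|\varphi_j(r)|\le C_j|r| .$$
For independent $r$ and $z$, it follows that
$$|E\phi_j(r,z)|\le C_j\,E|r|\,\big(|Ez|+Ez^2\big).$$
Add the fields $u_\nu$ one at a time, taking for $r$ the hyperbolic tangent of the current partial sum. Each partial sum has second moment at most $CD$, so $E|r|\le C\sqrt D$. Since $\sum_\nu(|Ez_\nu|+Ez_\nu^2)\le D$, summing the errors gives (17). ∎

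## Appendix C. The threshold curve

For $\ell\ge1$ we have $f_\ell\ge\zeta$, and
$$2^\ell G(\zeta)-\log f_\ell(\zeta)=\sum_{i\ge\ell}2^{\ell-i-1}\log\big(1+\zeta/f_i^2\big).$$
The series converges locally uniformly in $\zeta>0$. So $G$ exists, is continuous, and satisfies $G(\zeta)\ge\frac12\log\zeta$.

For $\zeta\le1/4$, induction gives $f_\ell\le1/2$, so $G=0$. For $\zeta>1/4$, we have $f_{\ell+1}-f_\ell\ge\zeta-1/4$. Then $f_\ell\to\infty$, and the series shows that
$$f_\ell(\zeta)=(1+o(1))\,e^{2^\ell G(\zeta)}.\tag{C.1}$$
In particular $G(\zeta)>0$.

Each $f_\ell$ is a polynomial with nonnegative coefficients and no constant term. For $\zeta'>\zeta>1/4$ we thus have $f_\ell(\zeta')/f_\ell(\zeta)\ge\zeta'/\zeta$. By (C.1), this forces $G(\zeta')>G(\zeta)$. So (10) defines $\Lambda$, and $\Lambda(a)=1/(4a)$ for $a\le1/2$.

Now let $a>1/2$. Then $2G(a^2)>G(a^2)$, so $\Lambda(a)<a$. The Cauchy–Schwarz inequality, applied to the coefficients of $f_\ell$, gives
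$$\frac{f_\ell(a/2)^2}{f_\ell(a^2)}\le f_\ell(1/4)\le\frac12 .$$
By (C.1), this is possible only if $2G(a/2)<G(a^2)$. Hence $\Lambda(a)>1/2$, which completes the proof of (11).

## References

[1] M. Mézard, G. Parisi and R. Zecchina, Analytic and algorithmic solution of random satisfiability problems, *Science* **297** (2002) 812.

[2] M. Mézard and G. Parisi, The Bethe lattice spin glass revisited, *Eur. Phys. J. B* **20** (2001) 217.

[3] H. Nishimori, *Statistical Physics of Spin Glasses and Information Processing* (Oxford University Press, 2001).

[4] G. Migliorini and D. Saad, Finite-connectivity spin-glass phase diagrams and low density parity check codes, arXiv:cond-mat/0507458.

[5] B. Wemmenhove and H. J. Kappen, Survey propagation at finite temperature: application to a Sourlas code as a toy model, arXiv:cond-mat/0508586.

[6] J. P. L. Hatchett and Y. Kabashima, Survey propagation for the cascading Sourlas code, arXiv:cond-mat/0604267.

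[7] F. Antenucci, F. Krzakala, P. Urbani and L. Zdeborová, Approximate survey propagation for statistical inference, arXiv:1807.01296.

[8] L. Saglietti, Y. M. Lu and C. Lucibello, Generalized approximate survey propagation for high-dimensional estimation, arXiv:1905.05313.

[9] F. Antenucci, S. Franz, P. Urbani and L. Zdeborová, On the glassy nature of the hard phase in inference problems, arXiv:1805.05857.

[10] A. Montanari, The glassy phase of Gallager codes, arXiv:cond-mat/0104079.

[11] R. Vicente, D. Saad and Y. Kabashima, Finite-connectivity systems as error-correcting codes, arXiv:cond-mat/9904342.

[12] N. Sourlas, Spin-glass models as error-correcting codes, *Nature* **339** (1989) 693.

[13] T. Richardson and R. Urbanke, *Modern Coding Theory* (Cambridge University Press, 2008).

[14] W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Broadcasting on trees and the Ising model, *Ann. Appl. Probab.* **10** (2000) 410.

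[15] A. Douady and J. H. Hubbard, Itération des polynômes quadratiques complexes, *C. R. Acad. Sci. Paris* **294** (1982) 123.

[16] A. Montanari and E. Richard, A statistical model for tensor PCA, arXiv:1411.1076.

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd edn (Wiley, 1971), section XVI.5.
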